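\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\thick}{thick}
\newcommand{\id}{\operatorname{id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\bT}{\mathbf T}
\newcommand{\bK}{\mathbf K}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

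\title[The tensor product property at regular points]{The tensor product property for support maps at regular points of the cohomological spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tensor product property for cohomological support has so far been verified one family of Hopf algebras at a time. We prove that it holds at every regular point of the cohomological spectrum, for every unimodular braided finite tensor category with finitely generated cohomology. Over the same locus, and without a braiding, we classify the thick right ideals and show that the stable category is stratified.

When the projective spectrum is regular, we prove that the tensor product property is equivalent to complete primeness of the Balmer spectrum, to all right ideals being two-sided, and to the absence of nilpotent objects. For an arbitrary finite tensor category whose Drinfeld center has finitely generated cohomology, we determine the Balmer spectrum over the regular locus of that cohomology ring. This establishes the Nakano--Vashaw--Yakimov conjecture over the regular locus. The conjecture at singular points is not settled here.
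\end{abstract}

\maketitle

\section{Introduction}

\subsection{Monoidal Triangular Geometry}
Let $\bT$ be a finite tensor category with stable category $\bK$ and cohomology ring $R=\Ext^\bullet_\bT(\one,\one)$. Two support maps are attached to $\bK$:
\begin{itemize}
\item the cohomological support $W$, with values in $\Proj R$, and
\item the universal support $V$, with values in the noncommutative Balmer spectrum $\Spc\bK$ of \cite{BKS,NVY1}.
\end{itemize}
Nakano, Vashaw and Yakimov \cite{NVY2} showed that $V$ has the tensor product property exactly when every prime ideal is completely prime. They proved that this happens if all thick right ideals are two-sided, and that it fails if there is a nonzero nilpotent object. To transfer these facts to $W$ one has to know that $W$ classifies thick ideals. In \cite[Conjecture E]{NVY3} the same authors conjectured that $\Spc\bK$ is always the $\Proj$ of a subring $C^\bullet\subseteq R$, the categorical center. For braided $\bT$ this subring is $R$ itself.

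\subsection{Support Theory}
The braided case of the conjecture contains the following question, studied in \cite{BPW}.
\medskip

\noindent{\bf Problem.} Does $W(A\otimes B)=W(A)\cap W(B)$ hold in every braided finite tensor category with finitely generated cohomology?
\medskip

The answer is positive for finite groups and finite group schemes \cite{BCR,FP}. For various quantum groups and Drinfeld doubles see \cite{FN,NP1,NP2,NVY2}, and see \cite{Co} for recent work on small quantum groups. Without a braiding there are counterexamples \cite{BW,PW}. The positive results depend on knowledge of the algebra at hand, such as a family of detecting subalgebras, a smooth deformation or a PBW filtration. Our aim is a theorem that requires no such knowledge.

\subsection{Main Results}
Assume that $\bT$ has finitely generated cohomology. Call $\fp\in Y:=\Proj R$ \emph{regular} if the graded local ring $R_\fp$ is regular and concentrated in even degrees. The second condition is automatic unless the characteristic is $2$. The regular points form an open set $Y_\reg$. In characteristic different from $2$ it is dense if $R$ is reduced. We prove the following.
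\begin{enumerate}
\item[(i)] If $\bT$ is unimodular, then $W$ classifies the thick right ideals over $Y_\reg$ (Theorem \ref{T:class}), and the big stable category is stratified there (Theorem \ref{T:strat}).
\item[(ii)] If $\bT$ is unimodular and braided, then
\[
W(A\otimes B)\cap Y_\reg=W(A)\cap W(B)\cap Y_\reg
\]
for all objects $A$ and $B$ (Theorem \ref{T:tpp}). This applies to nondegenerate braided categories, in particular to Drinfeld centers.
\item[(iii)] If $\bT$ is unimodular and $Y=Y_\reg$, then the criteria of \cite{NVY2} have converses, and they characterize the tensor product property for $W$ (Theorem \ref{T:equiv}).
\item[(iv)] For an arbitrary $\bT$ whose Drinfeld center has finitely generated cohomology, we classify the two-sided ideals and the prime ideals over the regular locus of the cohomology of the center. If this locus contains the support of $\one$, then \cite[Conjecture E]{NVY3} holds for $\bT$ (Theorem \ref{T:center}).
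\end{enumerate}
Thus, in the unimodular case, a negative answer to the Problem can occur only at a singular point of the cohomology ring. We do not treat those points, so the Problem remains open in general. Section \ref{S:ex} discusses the scope of the hypotheses.

\subsection{The Method}
Koszul objects play the role of residue fields for regular even ring spectra. This is standard in homotopy theory, and it gives thick subcategory theorems for categories that are \emph{generated by the unit} \cite{DS,Ma}. The category $\bK$ is usually not of this kind, and cohomology alone does not see all of its objects. We close this gap with Tate duality, which shows that a residue object splits off as soon as cohomology detects it (Theorem \ref{T:split}). The idea is modeled on Bridgeland's observation that a connected Calabi--Yau category has no semiorthogonal decompositions \cite{Br}. The duality step is a local form of the symmetry in the vanishing of $\Ext$ studied in \cite{AB,Be}.

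\section{Preliminaries on support for finite tensor categories}

\subsection{Stable Categories}
Throughout, $\bT$ is a non-semisimple finite tensor category over an algebraically closed field $\kk$, in the sense of \cite{EGNO}. Its stable category $\bK$ is a rigid monoidal triangulated category. We write
\[
\Hom^\bullet(A,B)=\bigoplus_{n\in\mathbb Z}\Hom_\bK(A,\Sigma^nB),
\]
which agrees with $\Ext^\bullet_\bT(A,B)$ in positive degrees. A homogeneous element $\zeta\in R$ acts on an object $A$ by
\[
\zeta_A=\zeta\otimes\id_A:A\to\Sigma^{|\zeta|}A .
\]
This makes $\bK$ an $R$-linear category, and the functors $-\otimes C$ are $R$-linear. The left dual $A^*$ gives isomorphisms
\begin{align}
\Hom^\bullet(A\otimes C,B)&\cong\Hom^\bullet(A,B\otimes C^*),\label{E:adj1}\\
\Hom^\bullet(A^*,B)&\cong\Hom^\bullet(\one,A\otimes B).\label{E:adj2}
\end{align}
The first of these is $R$-linear.

We write $\thick(A)$, $\langle A\rangle_{\mathrm r}$ and $\langle A\rangle$ for the thick subcategory, the thick right ideal and the thick two-sided ideal generated by $A$. A proper two-sided ideal $\bP$ is \emph{prime} if $A\otimes C\otimes B\in\bP$ for all $C$ forces $A\in\bP$ or $B\in\bP$. It is \emph{completely prime} if $A\otimes B\in\bP$ already forces this. The sets $V(A)=\{\bP: A\notin\bP\}$ form a base of closed sets for $\Spc\bK$.

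The category $\bT$ is \emph{unimodular} if the projective cover of $\one$ has socle $\one$. Factorizable braided categories, and in particular Drinfeld centers, are unimodular \cite[\S4]{ENO}.

\subsection{Cohomological Support}
We always assume the finite generation condition of \cite{EO}:
\begin{enumerate}
\item[(fg)] $R$ is a finitely generated algebra, and $\Ext^\bullet_\bT(A,B)$ is a finitely generated $R$-module for all $A,B\in\bT$.
\end{enumerate}
Fix a finitely generated graded-commutative algebra $P$ with $P^0=\kk$, together with a homomorphism $P\to R$ that makes $R$ a finite module. We will take $P=R$, except in Section \ref{S:center}. Since $\Proj P$ depends only on the even part of $P$, \emph{all ring elements that act below are taken homogeneous of even degree}.

For $\fp\in\Proj P$, let $\bK_\fp$ be the category with the same objects as $\bK$ and with graded morphism spaces $\Hom^\bullet(A,B)_\fp$. It is triangulated, and $\bK\to\bK_\fp$ is exact \cite[\S3]{BIK3}. The same construction applies to any Verdier quotient of $\bK$. The functors $-\otimes C$ descend to $\bK_\fp$. Some element of positive degree is inverted, so
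\[
\Hom^\bullet(A,B)_\fp=\Ext^\bullet_\bT(A,B)_\fp ,
\]
and this is a finitely generated $P_\fp$-module. Put
\[
W_P(A)=\{\fp\in\Proj P: A\not\cong0\text{ in }\bK_\fp\},\qquad W=W_R .
\]
This is the closed set defined by the annihilator of $\id_A$. It satisfies $W_P(A\otimes C)\subseteq W_P(A)$. By (fg), it is empty only when $A\cong0$.

\subsection{Koszul Objects}
For $\zeta\in P$ choose a distinguished triangle
\begin{equation}\label{E:L}
\Sigma^{-|\zeta|}\one\xrightarrow{\ \zeta\ }\one\xrightarrow{\ \eta_\zeta\ }L_\zeta\longrightarrow\Sigma^{1-|\zeta|}\one .
\end{equation}
For a sequence $\boldsymbol\zeta=(\zeta_1,\dots,\zeta_d)$ put $K(\boldsymbol\zeta)=L_{\zeta_1}\otimes\dots\otimes L_{\zeta_d}$, and let $Z(\boldsymbol\zeta)\subseteq\Proj P$ be its zero locus. The following facts are well known, cf.\ \cite{BIK1}.

\begin{lemma}\label{L:koszul}
Let $A,C\in\bK$.
\begin{enumerate}
\item[(a)] $K(\boldsymbol\zeta)\otimes A\in\thick(A)$.
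\item[(b)] If $\fp\in Z(\boldsymbol\zeta)$, then $\Hom^\bullet(C,A)_\fp\neq0$ if and only if $\Hom^\bullet(C,K(\boldsymbol\zeta)\otimes A)_\fp\ne0$. Moreover, $W_P(K(\boldsymbol\zeta)\otimes A)=Z(\boldsymbol\zeta)\cap W_P(A)$.
\item[(c)] Let $\bQ$ be a Verdier quotient of $\bK$, or a localization of one. If every $\zeta_i$ acts nilpotently on $A$ in $\bQ$, then $A\in\thick(K(\boldsymbol\zeta)\otimes A)$ in $\bQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction it is enough to treat a single element $\zeta$. The object $L_\zeta\otimes A$ is a shifted cone of $\zeta_A$, which gives (a). Part (b) follows from the long exact sequence and Nakayama's lemma. If $\zeta_A^n=0$, then $A$ is a summand of a shifted cone of $\zeta_A^n$, and that cone lies in $\thick(L_\zeta\otimes A)$ by the octahedral axiom. An element that is nilpotent on $A$ is nilpotent on every object of $\thick(A)$, so the induction proceeds and proves (c).
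\end{proof}

\subsection{From Local to Global}
Fix an open set $U\subseteq\Proj P$. Put
\[
\bK^U=\{A: W_P(A)\cap U=\varnothing\},\qquad \Phi(\bI)=U\cap\bigcup_{A\in\bI}W_P(A).
\]
For a specialization closed subset $X$ of $U\cap W_P(\one)$ put
\[
\Theta(X)=\{A: W_P(A)\cap U\subseteq X\}.
\]
This is a thick right ideal containing $\bK^U$. Applying Lemma \ref{L:koszul}(b) to generators of the primes in $X$ shows that $\Phi(\Theta(X))=X$. The next statement is a form of the local-global principle of \cite{BIK3}.

\begin{proposition}\label{P:global}
Let $\bI\supseteq\bK^U$ be a thick right ideal. Suppose that for every $\fp\in\Phi(\bI)$ there are a sequence $\boldsymbol\zeta$ in $\fp$ and an element $s\notin\fp$ such that $s_{K(\boldsymbol\zeta)}$ factors through an object of $\bI$. Then $\bI=\Theta(\Phi(\bI))$.
\end{proposition}

\begin{proof}
One inclusion is clear. For the other, let $B\in\Theta(\Phi(\bI))$, and let $\fa$ be the annihilator of $\id_B$ in $\bQ=\bK/\bI$.

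Suppose that some prime in $U$ contains $\fa$. Since $U$ is open, it then contains a prime $\fp$ that is minimal over $\fa$. This prime belongs to $W_P(B)\cap U\subseteq\Phi(\bI)$, so we may choose $\boldsymbol\zeta$ and $s$ as in the hypothesis. As $\bI$ is a right ideal, $s$ acts as zero on $K(\boldsymbol\zeta)\otimes B$ in $\bQ$. Hence this object vanishes in $\bQ_\fp$. By the minimality of $\fp$, each $\zeta_i$ is nilpotent on $B$ in $\bQ_\fp$. Lemma \ref{L:koszul}(c) gives $B\cong0$ in $\bQ_\fp$, which contradicts $\fa\subseteq\fp$.

So if $\boldsymbol\xi$ generates $\fa$, then $Z(\boldsymbol\xi)\cap U=\varnothing$, and $K(\boldsymbol\xi)\otimes B\in\bK^U\subseteq\bI$. Lemma \ref{L:koszul}(c) now gives $B\cong0$ in $\bQ$, that is, $B\in\bI$.
\end{proof}

\begin{proposition}\label{P:spc}
Assume that $W_P(C\otimes A)\subseteq W_P(A)$ for all $A$ and $C$, that every two-sided ideal containing $\bK^U$ has the form $\Theta(X)$, and that
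\begin{equation}\label{E:nc}
U\cap\bigcup_{C\in\bK}W_P(A\otimes C\otimes B)=U\cap W_P(A)\cap W_P(B),\quad\forall A,B\in\bK .
\end{equation}
Then $\fp\mapsto\bP_\fp=\{A:\fp\notin W_P(A)\}$ is a homeomorphism from $U\cap W_P(\one)$ onto the space of prime ideals containing $\bK^U$.
\end{proposition}

\begin{proof}
Each $\bP_\fp$ is prime by \eqref{E:nc}. Conversely, let $\Theta(X)$ be prime, and let $O$ be the complement of $X$ in $U\cap W_P(\one)$. It is nonempty and closed under generization. A closed set that is minimal among those meeting $O$ is the closure $\overline\fp$ of some $\fp\in O$.

Given $\fq\in O$, take Koszul objects $A$ and $B$ with supports $\overline\fp$ and $\overline\fq$. Neither lies in $\Theta(X)$, so some $A\otimes C\otimes B$ does not lie in it. Hence $\overline\fp\cap\overline\fq$ meets $O$, and minimality gives $\fp\in\overline\fq$. Thus $O$ is the set of generizations of $\fp$, and $\Theta(X)=\bP_\fp$.

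Every closed subset of $W_P(\one)$ is the support of a Koszul object. So the map is injective, and it matches the two topologies.
\end{proof}

\section{Residue objects at regular points}

In this section and the next, $P=R$ and $Y=\Proj R$.

\subsection{Local Symmetry}
Unimodularity is used only through the following statement.

\begin{proposition}\label{P:sym}
Let $\bT$ be unimodular, $N\in\bK$ and $\fp\in Y$. If $\Hom^\bullet(\one,N)_\fp=0$, then $\Hom^\bullet(N,\one)_\fp=0$.
\end{proposition}

\begin{proof}
By (fg), some $s\notin\fp$ annihilates $\Hom^n(\one,N)$ for all $n>0$. We first show that a fixed power of $s$ annihilates the negative degrees as well. Choose elements $x_1,\dots,x_c\in R$ of positive degree with no common zero in $Y$. We prove the following claim by descending induction on $j$.
\medskip

\noindent\emph{If $x_1,\dots,x_j$ are nilpotent on $M$, and $s^m$ annihilates $\Hom^n(\one,M)$ for all $n\gg0$, then $s^{m(2^{c-j}-1)}$ annihilates $\Hom^\bullet(\one,M)$.}
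\medskip

For $j=c$ the support of $M$ is empty, so $M\cong0$. Let $j<c$, put $x=x_{j+1}$, and let $y\in\Hom^\bullet(\one,M)$ be homogeneous. For large $e$ we have $x^es^my=0$. Form a distinguished triangle
\[
M'\longrightarrow M\xrightarrow{\ x^e\ }\Sigma^{e|x|}M\longrightarrow\Sigma M' .
\]
Then $s^my$ lifts to some $y'\in\Hom^\bullet(\one,M')$. The elements $x_1,\dots,x_{j+1}$ are nilpotent on $M'$, and $s^{2m}$ annihilates $\Hom^n(\one,M')$ for $n\gg0$. By induction, $s^{2m(2^{c-j-1}-1)}y'=0$. Hence $s^{m(2^{c-j}-1)}y=0$, which proves the claim.

Taking $j=0$ and $m=1$, we find that $t=s^{2^c-1}$ annihilates $\Hom^\bullet(\one,N)$. Since $\bT$ is unimodular, its Nakayama functor fixes $\one$. Auslander--Reiten duality therefore gives an isomorphism
\[
\Hom_\bK(M,\Sigma^{-1}\one)\cong\Hom_\kk\bigl(\Hom_\bK(\one,M),\kk\bigr),
\]
natural in $M$. Apply it to the shifts of $N$. Naturality makes precomposition with $t_N$ dual to postcomposition with $t_N$. So $t$ annihilates $\Hom^\bullet(N,\one)$.
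\end{proof}

\subsection{A Multiplication on the Residue Object}

\begin{definition}
A point $\fp\in Y$ is \emph{regular} if $R_\fp$ is concentrated in even degrees and $\fp R_\fp$ is generated by a regular sequence of homogeneous elements. The set of regular points is denoted by $Y_\reg$.
\end{definition}

The complement of $Y_\reg$ is the union of the support of the odd part of $R$ and the singular locus of its even part. So $Y_\reg$ is open.

Fix $\fp\in Y_\reg$, and elements $\zeta_1,\dots,\zeta_d\in\fp$ that form such a sequence in $R_\fp$. Write $L_i=L_{\zeta_i}$ and $\eta_i=\eta_{\zeta_i}$, and put
\[
\kappa=L_1\otimes\dots\otimes L_d,\qquad\eta=\eta_1\otimes\dots\otimes\eta_d:\one\to\kappa .
\]
When $d=0$ this means $\kappa=\one$. Every permutation of the sequence is regular, so the triangles \eqref{E:L} give
\begin{equation}\label{E:pi}
\Hom^\bullet(\one,L_i)_\fp\cong R_\fp/(\zeta_i),\qquad\Hom^\bullet(\one,\kappa)_\fp\cong k(\fp):=R_\fp/\fp R_\fp .
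\end{equation}
Both modules are concentrated in even degrees. The second is a graded field and is generated by $\eta$.

The parity argument that follows is familiar for even ring spectra. Here it also replaces the missing braiding.

\begin{lemma}\label{L:mult}
The following hold in $\bK_\fp$.
\begin{enumerate}
\item[(a)] If $N$ is a tensor product of objects $L_j$ in which $L_i$ occurs, then $\zeta_i$ acts as zero on $N$.
\item[(b)] There is a morphism $\mu:\kappa\otimes\kappa\to\kappa$ with $\mu\circ(\eta\otimes\id_\kappa)=\id_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\delta$ be an endomorphism of $L_i$ of even degree with $\delta\circ\eta_i=0$. By \eqref{E:L} it factors through an element of $\Hom^\bullet(\one,L_i)$ of odd degree. So $\delta=0$ in $\bK_\fp$, by \eqref{E:pi}. This applies to $\delta=(\zeta_i)_{L_i}$. It also applies to $\delta=\xi\otimes\id_{L_i}-\id_{L_i}\otimes\,\xi$ for any even $\xi\in R$, because both terms restrict to $\eta_i\circ\xi$. Thus, in $\bK_\fp$,
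\begin{equation}\label{E:comm}
(\zeta_i)_{L_i}=0\quad\text{and}\quad\xi\otimes\id_{L_i}=\id_{L_i}\otimes\,\xi .
\end{equation}

The first identity proves (a) when $L_i$ is the leftmost factor of $N$. Otherwise write $N=L_j\otimes N'$. By induction there is $s\notin\fp$ such that $\xi=s\zeta_i$ acts as zero on $N'$ already in $\bK$. By \eqref{E:comm}, in $\bK_\fp$ we have
\[
\xi_N=\xi\otimes\id_{L_j}\otimes\id_{N'}=\id_{L_j}\otimes\,\xi_{N'}=0 .
\]
Since $s$ is invertible there, $(\zeta_i)_N=0$.

(b) The morphism $\eta\otimes\id_\kappa$ is the composite of the morphisms
\[
\eta_i\otimes\id:N_i\to L_i\otimes N_i,\qquad N_i=L_{i+1}\otimes\dots\otimes L_d\otimes\kappa .
\]
By (a), $\zeta_i$ acts as zero on $N_i$. So each of them is a split monomorphism.
\end{proof}

\subsection{The Splitting Theorem}
For a morphism $a:\Sigma^n\one\to\kappa\otimes M$ in $\bK$, define a morphism of $\bK_\fp$ by
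\[
\widetilde a=(\mu\otimes\id_M)\circ(\id_\kappa\otimes\,a):\Sigma^n\kappa\to\kappa\otimes M .
\]
Only $\mu$ involves denominators, and it is tensored on the right, so this is well defined. By Lemma \ref{L:mult}(b), $\widetilde a\circ\Sigma^n\eta=\pm a$.

\begin{theorem}\label{T:split}
Let $\bT$ be unimodular, $\fp\in Y_\reg$ and $M\in\bK$.
\begin{enumerate}
\item[(a)] If $a:\Sigma^n\one\to\kappa\otimes M$ is nonzero in $\bK_\fp$, then $\widetilde a$ is a split monomorphism in $\bK_\fp$.
\item[(b)] If $\Hom^\bullet(\one,M)_\fp\neq0$, then a shift of $\kappa$ is a retract of $\kappa\otimes M$ in $\bK_\fp$. Consequently there is $s\notin\fp$ such that $s_\kappa$ factors in $\bK$ through a shift of $\kappa\otimes M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma \ref{L:mult}(a), $\Hom^\bullet(\one,\kappa\otimes M)_\fp$ is a finite dimensional graded vector space over $k(\fp)$. Complete $a$ to a homogeneous basis $a=a_1,\dots,a_r$. After clearing denominators, we may assume that each $a_j:\Sigma^{n_j}\one\to\kappa\otimes M$ is a morphism of $\bK$. Form a distinguished triangle in $\bK_\fp$,
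\[
\bigoplus_{j=1}^r\Sigma^{n_j}\kappa\xrightarrow{\ (\widetilde a_j)\ }\kappa\otimes M\longrightarrow N\xrightarrow{\ \partial\ }\bigoplus_{j=1}^r\Sigma^{n_j+1}\kappa .
\]
By \eqref{E:pi}, the first morphism induces an isomorphism on $\Hom^\bullet(\one,-)_\fp$. Hence $\Hom^\bullet(\one,N)_\fp=0$, and Proposition \ref{P:sym} gives $\Hom^\bullet(N,\one)_\fp=0$. Since $\kappa\in\thick(\one)$, it follows that $\partial=0$. So the triangle splits.

(b) Lemma \ref{L:koszul}(b) provides a morphism $a$ as in (a). Clearing denominators in the retraction gives $s$.
\end{proof}

\section{The tensor product property for unimodular categories}

In this section $\bT$ is unimodular, and $\Phi$, $\Theta$ and $\bK^U$ refer to $U=Y_\reg$. By \eqref{E:adj1}, $\Hom^\bullet(\one,A\otimes A^*)\cong\End^\bullet(A)$ as $R$-modules. Theorem \ref{T:split}(b) therefore has the following consequence.
\begin{equation}\label{E:key}
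\parbox{0.82\textwidth}{\emph{If $\fp\in W(A)\cap Y_\reg$, then a shift of $\kappa$ is a retract of $\kappa\otimes A\otimes A^*$ in $\bK_\fp$.}}
\end{equation}

\subsection{Classification of Thick Right Ideals}

\begin{theorem}\label{T:class}
The maps $\Phi$ and $\Theta$ are mutually inverse bijections between the thick right ideals of $\bK$ that contain $\bK^U$ and the specialization closed subsets of $Y_\reg$. If $Y=Y_\reg$, they classify all thick right ideals.
\end{theorem}

\begin{proof}
We already know that $\Phi\Theta=\id$. Let $\bI\supseteq\bK^U$ be a thick right ideal, and let $\fp\in W(A)\cap Y_\reg$ with $A\in\bI$. The object $\kappa\otimes A\otimes A^*$ lies in $\bI$ by Lemma \ref{L:koszul}(a). So \eqref{E:key} verifies the hypothesis of Proposition \ref{P:global}, and $\Theta\Phi(\bI)=\bI$. If $Y=Y_\reg$, then $\bK^U=0$.
\end{proof}

\subsection{The Tensor Product Property}

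\begin{theorem}\label{T:tpp}
Let $A,B\in\bK$.
\begin{enumerate}
\item[(a)] $W(A)\cap W(B)\cap Y_\reg\subseteq W(A\otimes A^*\otimes B)$.
\item[(b)] If $\bT$ is braided, then $W(A\otimes B)\cap Y_\reg=W(A)\cap W(B)\cap Y_\reg$.
\item[(c)] If $W(A^*)\cap W(B)$ contains a regular point, then $A\otimes B\not\cong0$. If $W(A^*)\cap W(B)$ is empty, then $A\otimes B\cong0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\fp$ belong to the left side. Tensoring \eqref{E:key} with $B$ on the right shows that a shift of $\kappa\otimes B$ is a retract of $\kappa\otimes A\otimes A^*\otimes B$ in $\bK_\fp$. The first object is nonzero there by Lemma \ref{L:koszul}(b). So $\fp\in W(A\otimes A^*\otimes B)$.

(b) Since $A\otimes B\cong B\otimes A$, we have $W(A\otimes B)\subseteq W(A)\cap W(B)$. The reverse inclusion over $Y_\reg$ follows from (a) and $A\otimes A^*\otimes B\cong A\otimes B\otimes A^*$.

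(c) Suppose that $A\otimes B\cong0$. By \eqref{E:adj1} and \eqref{E:adj2}, $\Hom^\bullet(A^*\otimes C,B\otimes C')=0$ for all $C$ and $C'$. So there are no nonzero morphisms from $\langle A^*\rangle_{\mathrm r}$ to $\langle B\rangle_{\mathrm r}$. If a regular point $\fp$ belonged to both supports, then by \eqref{E:key} the object $\kappa$ would be a retract in $\bK_\fp$ of an object of each ideal. This forces $\kappa\cong0$ in $\bK_\fp$, contradicting \eqref{E:pi}.

Now suppose that the two supports are disjoint. By (fg), $\Ext^n_\bT(A^*,B\otimes C)=0$ for every $C$ and all $n\gg0$. Take $C=(A\otimes B)^*$. The two adjunctions give $\Ext^n_\bT(A\otimes B,A\otimes B)=0$ for $n\gg0$. Hence $W(A\otimes B)=\varnothing$.
\end{proof}

\subsection{Complete Primeness}
We can now reverse the implications proved in \cite{NVY2} and connect them with the cohomological support.

\begin{theorem}\label{T:equiv}
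Let $\bT$ be unimodular with $Y=Y_\reg$. The following are equivalent:
\begin{enumerate}
\item[(a)] $W(A\otimes B)=W(A)\cap W(B)$ for all $A,B\in\bK$.
\item[(b)] $W(C\otimes A)\subseteq W(A)$ for all $A,C\in\bK$.
\item[(c)] Every thick right ideal of $\bK$ is two-sided.
\item[(d)] Every prime ideal of $\bK$ is completely prime.
\item[(e)] The universal support $V$ has the tensor product property.
\item[(f)] $\bK$ has no nonzero nilpotent object.
\end{enumerate}
When they hold, $\Spc\bK$ is homeomorphic to $\Proj R$. They hold whenever $\bT$ is braided.
\end{theorem}

\begin{proof}
The implication (a $\Rightarrow$ b) is clear, and (b $\Rightarrow$ c) follows from Theorem \ref{T:class}. The statements (c $\Rightarrow$ d), (d $\Leftrightarrow$ e) and (d $\Rightarrow$ f) are Theorems 3.2.1, 3.1.1 and 4.2.1 of \cite{NVY2}.

(f $\Rightarrow$ b) Under (f), $M\otimes N\cong0$ implies $N\otimes M\cong0$, because the latter object has square zero. Then $N\otimes(M\otimes C)\cong0$ for every $C$, and the same remark gives $M\otimes C\otimes N\cong0$.

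Suppose that $W(C\otimes A)\not\subseteq W(A)$. Then $W(C\otimes A)\setminus W(A)$ contains a closed point $\fp$. Choose a Koszul object with support $\{\fp\}$, and write it as $M^*$. By Theorem \ref{T:tpp}(c), $M\otimes A\cong0$ while $M\otimes C\otimes A\not\cong0$. This contradicts the previous paragraph.

(c $\Rightarrow$ a) Since $A\otimes B$ belongs to both $\langle A\rangle_{\mathrm r}$ and $\langle B\rangle_{\mathrm r}$, we have $W(A\otimes B)\subseteq W(A)\cap W(B)$. Also $A^*\otimes B\in\langle B\rangle_{\mathrm r}$, and so $A\otimes A^*\otimes B\in\langle A\otimes B\rangle_{\mathrm r}$. The reverse inclusion now follows from Theorem \ref{T:tpp}(a).

Under these conditions Proposition \ref{P:spc} applies with $U=Y$. Finally, a braiding gives (c).
\end{proof}

\subsection{Stratification}
Let $\widetilde\bK$ be the stable category of the ind-completion of $\bT$. It is compactly generated, with compact part $\bK$. Let $\Gamma_\fp\widetilde\bK$ be the subcategory of $\fp$-local and $\fp$-torsion objects \cite{BIK1}. It is generated, as a localizing subcategory, by the objects $\kappa_\fp\otimes C$ with $C\in\bK$, where $\kappa_\fp$ is the localization of $\kappa$ \cite[\S2]{BIK2}.

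\begin{theorem}\label{T:strat}
For $\fp\in Y_\reg$, the category $\Gamma_\fp\widetilde\bK$ is a minimal nonzero localizing right ideal of $\widetilde\bK$.
\end{theorem}

\begin{proof}
Let $0\not\cong X\in\Gamma_\fp\widetilde\bK$. We must show that $\kappa_\fp$ lies in the localizing right ideal generated by $X$. No element of $\fp$ acts bijectively on a nonzero $\fp$-torsion module, so $\kappa\otimes X\not\cong0$. Hence there are $C\in\bK$ and a nonzero morphism $a:\Sigma^n\one\to\kappa\otimes M$, where $M=X\otimes C^*$. The object $\kappa\otimes M$ is $\fp$-local.

Write $M$ as the directed union of its finite length subobjects $M_j$. For large $j$, the morphism $a$ comes from compatible morphisms $a_j:\Sigma^n\one\to\kappa\otimes M_j$. These are nonzero in $\bK_\fp$. By Theorem \ref{T:split}(a), the compatible morphisms $\widetilde a_j$ are split monomorphisms in $\bK_\fp$. So the resulting morphism $\Sigma^n\kappa_\fp\to\kappa\otimes M$ is injective on $\Hom(D,-)$ for every compact $D$. In other words, it is a pure monomorphism.

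Each $\Hom^\bullet(D,\kappa_\fp)$ is finite dimensional over $k(\fp)$. Thus $\kappa_\fp$ is endofinite, and therefore pure injective \cite{KR}. So the morphism splits, and $\kappa_\fp$ is a summand of a shift of $\kappa\otimes X\otimes C^*$.
\end{proof}

\section{Two-sided ideals in arbitrary finite tensor categories}\label{S:center}

\subsection{The Drinfeld Center}
Now let $\bT$ be any finite tensor category. Let $\bZ$ be its Drinfeld center, $F:\bZ\to\bT$ the forgetful functor, and $I$ the right adjoint of $F$. Both functors are exact and preserve projective objects, so they descend to an adjoint pair between the stable categories.

Assume that $\bZ$ satisfies (fg), and put $P=\Ext^\bullet_\bZ(\one,\one)$. There is a $P$-linear isomorphism
\begin{equation}\label{E:center}
\Ext^\bullet_\bT(A,B)\cong\Ext^\bullet_\bZ\bigl(\one,I(B\otimes A^*)\bigr).
\end{equation}
As observed in \cite{NPl}, it follows that $R$ is finite over $P$ and that $\bT$ satisfies (fg). The half-braidings show that the left and right actions of $P$ on an object agree. Hence $P$ maps to the categorical center $C^\bullet$, and $W_P(C\otimes A)\subseteq W_P(A)$ for all $A$ and $C$.

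\begin{lemma}\label{L:FI}
For $M\in\bT$, the object $FI(M)$ has a finite filtration whose quotients have the form $S\otimes M\otimes S'$, with $S$ and $S'$ simple.
\end{lemma}

\begin{proof}
The functor $FI$ is given by the action on $\bT$ of an object of $\bT\boxtimes\bT^{\mathrm{rev}}$; see \cite{Sh}. The action is exact, and that object has a composition series with factors $S\boxtimes S'$.
\end{proof}

\subsection{The Balmer Spectrum}
Recall from \cite[Theorem B]{NVY3} the continuous map
\[
\rho:\Spc\bK\to\Proj C^\bullet,\qquad\rho(\bP)=\langle g\in C^\bullet:\operatorname{cone}(g)\notin\bP\rangle .
\]
It is defined and surjective when all $\Ext^\bullet_\bT(A,A)$ are finite over $C^\bullet$. That condition holds here by \eqref{E:center}. Conjecture E of \cite{NVY3} states that $\rho$ is a homeomorphism, and that the monoid of thick two-sided ideals is isomorphic to the monoid of specialization closed subsets of $\Proj C^\bullet$.

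\begin{theorem}\label{T:center}
Let $\bT$ be a finite tensor category whose Drinfeld center satisfies {\rm(fg)}. Let $U$ be the set of regular points of $\Proj P$.
\begin{enumerate}
\item[(a)] The maps $\Phi$ and $\Theta$ are mutually inverse bijections between the thick two-sided ideals of $\bK$ that contain $\bK^U$ and the specialization closed subsets of $U\cap W_P(\one)$.
\item[(b)] The noncommutative tensor product property \eqref{E:nc} holds.
\item[(c)] The space of prime ideals that contain $\bK^U$ is homeomorphic to $U\cap W_P(\one)$.
\item[(d)] If $W_P(\one)\subseteq U$, then \cite[Conjecture E]{NVY3} holds for $\bT$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\fp\in W_P(A)\cap U$, and let $\kappa$ be the residue object of $\bZ$ at $\fp$. Put $M=I(A\otimes A^*)$. By \eqref{E:center}, $\Hom^\bullet(\one,M)_\fp\neq0$. The category $\bZ$ is unimodular, so Theorem \ref{T:split}(b) applies to it. After applying $F$, we obtain $s\notin\fp$ such that
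\begin{equation}\label{E:Fkappa}
s_{F\kappa}\ \text{ factors through a shift of }\ F\kappa\otimes FM .
\end{equation}
Here $F\kappa$ is the Koszul object of $\bK$ on the same sequence in $P$.

(a) By Lemmas \ref{L:koszul}(a) and \ref{L:FI}, $F\kappa\otimes FM\in\langle A\rangle$. So Proposition \ref{P:global} applies to every two-sided ideal containing $\bK^U$. Conversely, each $\Theta(X)$ is two-sided, and $\Phi\Theta=\id$.

(b) The left side of \eqref{E:nc} is contained in the right side. Suppose that $\fp$ also lies in $W_P(B)$. By \eqref{E:Fkappa}, the nonzero object $F\kappa\otimes B$ of $\bK_\fp$ is a retract of a shift of $F\kappa\otimes FM\otimes B$. By Lemma \ref{L:FI}, there are simple objects $S$ and $S'$ with
\[
\fp\in W_P(S\otimes A\otimes A^*\otimes S'\otimes B)\subseteq W_P\bigl(A\otimes(A^*\otimes S')\otimes B\bigr).
\]

(c) This follows from (a), (b) and Proposition \ref{P:spc}.

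(d) Now $\bK^U=0$, so (c) identifies $\Spc\bK$ with $W_P(\one)$. For $\zeta\in P$ we have $L_\zeta\notin\bP_\fp$ if and only if $\zeta\in\fp$. So this identification is the composite of $\rho$ with the continuous map $\Proj C^\bullet\to\Proj P$. Hence $\rho$ is injective, and it has a continuous inverse on its image. Since $\rho$ is surjective, it is a homeomorphism. The classification of ideals is (a), and (b) shows that products of ideals correspond to intersections of subsets.
\end{proof}

\section{Examples and scope}\label{S:ex}

\subsection{Independence of the Tensor Product}
Unimodularity and the ring $R$ depend only on the underlying abelian category and the simple object $\one$. So does (fg), by \eqref{E:adj1}. Theorem \ref{T:tpp} thus applies at once to every coproduct, associator and braiding on a given augmented algebra that makes its module category a finite tensor category.

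For example, when $\ell>h$ the cohomology ring of the small quantum group $u_\zeta(\mathfrak g)$ is the coordinate ring of the nilpotent cone \cite{GK}. Its regular locus is the regular nilpotent orbit. The tensor product property holds over that orbit for any braided tensor structure on the category of modules with the same unit. For $\mathfrak g=\mathfrak{sl}_2$ this orbit is the whole punctured cone.

\subsection{Both Alternatives Occur in Theorem \ref{T:equiv}}
Let $\kk=\mathbb C$ and $E=\mathbb C^2$. The category $\mathbf S$ of modules over $\Lambda(E)\rtimes\mathbb Z/2$ is unimodular and symmetric, and $Y=\mathbb P(E)$ is regular. So it satisfies the conditions of the theorem.

Now let $G\subset GL(E)$ be a finite group acting nontrivially on $\mathbb P(E)$. Form the crossed product $\mathbf S\rtimes G$, as in \cite{BW,PW}. It is still unimodular and has the same cohomology ring. Left multiplication by $g\in G$ translates supports by $g$. So condition (b) fails, and all the other conditions fail with it.

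\subsection{Limitations}
Unimodularity cannot be omitted from Theorem \ref{T:split}. For the Taft algebra of dimension $\ell^2$ with $\ell\geq3$, the ring $R$ is polynomial in one variable and $\kappa=\one$. The inclusion of $\one$ into a two-dimensional indecomposable module is nonzero in the stable category, but it does not split.

The regular locus may be empty. This happens whenever $R$ is generically nonreduced, as for elementary abelian $p$-groups in odd characteristic $p$. At a singular point the cohomology of a Koszul object need not be a field. The first morphism in the triangle in the proof of Theorem \ref{T:split} is then unavailable, and our argument gives no information.

\end{document}
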